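# Unirationality of symmetric powers of del Pezzo surfaces

Claude

*Autonomous unpublished manuscript*

## 1. Introduction.

Since the work of Segre and Manin, it has been an open problem whether every del Pezzo surface with a rational point is unirational over its ground field. Recall that a del Pezzo surface over a field $k$ is a smooth projective surface $S$ with $-K_S$ ample, and that its degree is $d=K_S^2$. If $d=1$, the base point of $|-K_S|$ is always a rational point. In this paper varieties are geometrically integral, and a variety is *unirational* if it is the target of a dominant rational map, defined over $k$, from a projective space. The map need not be separable.

The problem is open only in degrees one and two. We consider the same problem for the symmetric powers $S^{(n)}=S^n/\mathfrak S_n$ of these surfaces, and prove the following.

**Theorem.** *Let $S$ be a del Pezzo surface of degree $d$ over an arbitrary field $k$, with $S(k)\neq\emptyset$.*

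(i) *If $d=2$, then $S^{(n)}$ is unirational for every $n\geq 2$.*

(ii) *If $d=1$, then $S^{(n)}$ is unirational for every $n\geq 6$.*

(iii) *If $d=1$ and $S(k)$ is Zariski dense, then $S^{(n)}$ is unirational for every $n\geq 2$.*

There is no hypothesis on the characteristic, on the Picard number, or, in (i), on the position of the rational point. We do not settle the original problem $n=1$. For $d=1$ and $2\le n\le 5$, we have also not been able to remove the assumption that rational points are dense.

That assumption is harmless over a *large* field, that is, a field over which every smooth variety with a rational point has a dense set of them [12]. Local fields and pseudo-algebraically closed fields are large. Over such fields the answer for $n\ge2$ is complete.

**Corollary.** *Let $S$ be a del Pezzo surface of any degree over a large field $k$, and let $n\geq2$. Then $\operatorname{Hilb}^nS$ is unirational if and only if it has a rational point.*

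We first recall what was known. For the surfaces themselves there is the following result.

**Theorem 1.1 [11], [9], [14].** *Let $S$ be a del Pezzo surface of degree $d$ over an infinite field, and let $P\in S(k)$. Then $S$ is unirational if $d\geq3$. It is also unirational if $d=2$, provided that $P$ lies neither on the ramification curve of the anticanonical map nor on four exceptional curves.* ∎

In degree one, Kollár and Mella [10] proved unirationality for surfaces with a conic bundle structure, in characteristic different from two.

The study of symmetric powers has been driven by questions about zero-cycles. The method, which goes back to Coray [5], is to pass a curve through a cycle and apply Riemann–Roch on the curve. It gives for example:

**Theorem 1.2 [3].** *Let $S$ be a del Pezzo surface with a rational point over a field of characteristic zero. Every zero-cycle of degree at least $6$ if $d=2$, or at least $21$ if $d=1$, is rationally equivalent to an effective cycle.* ∎

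Voisin [15] improved several bounds of this kind using vector bundles of rank two. She also showed that the third symmetric power of a smooth cubic surface is unirational. Porzio [13] showed that the symmetric powers of a geometrically rational surface fall into finitely many stable birational classes. Since $S^{(n)}$ is easily seen to be unirational when $n$ is sufficiently divisible, stable birational equivalences of this kind give unirationality for large $n$. The point of our theorem is to reach small $n$.

We use two constructions. The first starts from a cycle $Z$ on a curve $C\subset S$ and replaces it by a general divisor in the class of $aZ+A$, where $A$ is fixed. For $a=\pm1$ this is the classical move. For other nonzero values of $a$ it is no longer reversible, but it is still dominant, and this is all that unirationality requires. Multiplication maps between relative Picard varieties were used for questions of potential density by Bogomolov and Tschinkel [1] and by Hassett and Tschinkel [7]. Here they give:

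**Theorem 1.3.** *Let $\pi\colon X\to\mathbb P^1$ be a relatively minimal, geometrically rational elliptic surface over $k$, with a section defined over $k$. Then $X^{(n)}$ is unirational for all $n\geq6$.*

The second construction is modelled on Segre's iteration of the tangent process on a cubic surface. For odd $n\geq3$, a general point of $S^{(n)}$ lies on a distinguished rational curve, namely a pencil on a hyperelliptic curve in $S$. We alternately move along these curves and multiply in the fibers of the anticanonical pencil. An intersection number calculation shows that the resulting varieties eventually fill $S^{(n)}$.

**Theorem 1.4.** *Let $S$ be a del Pezzo surface of degree one over $k$, and let $n\geq3$. If $S^{(n)}(k)$ is Zariski dense, then $S^{(n)}$ is unirational.*

Section 2 constructs the maps between symmetric powers. Section 3 describes the linear systems to which we apply them and proves Theorem 1.3. Section 4 proves Theorem 1.4. In Section 5 we deduce the main theorem and its corollary.

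## 2. Preliminaries on linear systems.

Let $X$ be a smooth projective surface over $k$. The Hilbert scheme $\operatorname{Hilb}^nX$ is a smooth variety birational to $X^{(n)}$ [6], and its birational class depends only on that of $X$. We write
$$m\Rightarrow n$$
if, for some $r\geq 0$, there is a dominant rational map $X^{(m)}\times\mathbb P^r\dashrightarrow X^{(n)}$ over $k$. This relation is transitive. If $m\Rightarrow n$ and $X^{(m)}$ is unirational, then so is $X^{(n)}$.

Let $\Lambda$ be the linear system defined by a subspace $V\subseteq H^0(X,L)$. We call $\Lambda$ *good* if its general member over $\bar k$ is a smooth connected curve.

**Proposition 2.1.** *Let $\Lambda$ be a good linear system of dimension $N$ and genus $g\ge1$. Suppose that its generic member $C$, a curve over $K=k(\Lambda)$, carries a line bundle of degree $\delta>0$. Let $m$ and $n$ satisfy*
$$g\leq m\leq N,\qquad g\leq n\leq N,\qquad n\equiv am \pmod \delta$$
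*for some integer $a$. Then $m\Rightarrow n$.*

*Proof.* Let $\mathcal C\to U$ be the family of smooth geometrically connected members of $\Lambda$, and let $I_j$ be its $j$-th relative symmetric power. Thus $I_j$ is a variety parametrizing pairs $(C',Z)$, with $C'\in U$ and $Z$ an effective divisor of degree $j$ on $C'$. We first show that
$$I_j\ \text{ is birational over $k$ to }\ X^{(j)}\times\mathbb P^{N-j}\qquad (j\leq N). \tag{$*$}$$

Let $H_j\subseteq\operatorname{Hilb}^jX$ be the open set of those $Z$ for which $V\to H^0(Z,L|_Z)$ is surjective. The kernels form a vector bundle of rank $N+1-j$ on $H_j$. The associated projective bundle $P_j$ parametrizes pairs $(C',Z)$ with $C'\in\Lambda$, $Z\in H_j$ and $Z\subset C'$. Both $I_j$ and $P_j$ are open in the incidence scheme in $\Lambda\times\operatorname{Hilb}^jX$.

For $C'\in U$, the kernel of $V\to H^0(C',L|_{C'})$ is spanned by the equation of $C'$, so the image has dimension $N$. Hence $j\le N$ general points of $C'$ impose independent conditions on $V$. Thus $I_j\cap P_j\neq\emptyset$. Since both are irreducible, $(*)$ follows.

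After adding a multiple of $\delta$ to $a$, we may assume that $a\neq0$. Choose a line bundle $A$ on $C$ of degree $n-am$, and consider the morphisms of $K$-varieties
$$C^{(m)}\longrightarrow\operatorname{Pic}^m_C\longrightarrow\operatorname{Pic}^n_C,\qquad Z\longmapsto\mathcal O_C(Z)\longmapsto\mathcal O_C(aZ)\otimes A .$$
The first is surjective because $m\geq g$. The second is surjective because multiplication by $a$ on an abelian variety is surjective in every characteristic.

Let $K'=K(C^{(m)})=k(I_m)$, let $Z$ be the tautological divisor on $C_{K'}$, and put $M=\mathcal O(aZ)\otimes A$. By the above, $M$ defines a $K'$-point of $\operatorname{Pic}^n_C$ lying over the generic point. Since $M$ is an actual line bundle on $C_{K'}$, the fiber of $C^{(n)}\to\operatorname{Pic}^n_C$ over this point is a projective space $|M|\cong\mathbb P^s_{K'}$.

The map $C^{(n)}\to\operatorname{Pic}^n_C$ is surjective because $n\geq g$. Hence $|M|$ is nonempty and its image contains the generic point of $C^{(n)}$. We obtain a dominant rational map $I_m\times\mathbb P^s\dashrightarrow I_n$ over $k$, and the proposition follows from $(*)$. ∎

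To check that a system is good, we use a form of Bertini's theorem valid in all characteristics.

**Lemma 2.2.** *Suppose that $k$ is algebraically closed, that $|L|$ has no base points, and that $L^2>0$. Let $f\colon X\to\mathbb P^N$ be the associated morphism. Suppose that $df$ is injective at a general point, and that the set where $df=0$ has finite image under $f$. Then $|L|$ is good.*

*Proof.* A general member misses the set where $df=0$. The members singular at a given point where $df$ has rank $\rho$ form a linear space of dimension $N-1-\rho$. The locus where $\rho=2$ has dimension two, and the locus where $\rho=1$ has dimension at most one. So the members singular at some point of these loci form a set of dimension at most $N-1$, and a general member is smooth.

Suppose that it is a disjoint union $C_1+C_2$ of nonempty curves. Then $C_i^2=L\cdot C_i\geq0$, and one of these two numbers is positive. This contradicts the Hodge index theorem. ∎

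The descent will start from the following observation.

**Lemma 2.3.** (i) *Let $k_1,\dots,k_t$ be finite separable extensions of $k$ whose degrees add up to $n$. If each $X_{k_i}$ is unirational over $k_i$, then $X^{(n)}$ is unirational over $k$.*

(ii) *If $X$ is geometrically rational, there is an $e>0$ such that $X^{(n)}$ is unirational whenever $e$ divides $n$.*

*Proof.* The product of the Weil restrictions $R_{k_i/k}X_{k_i}$ is unirational over $k$. It is a form of $X^n$ twisted by permutations of the factors, so it maps onto $X^{(n)}$. This proves (i). By a theorem of Coombes [4], a smooth projective geometrically rational surface becomes rational over a finite separable extension. Thus (ii) follows from (i). ∎

## 3. Rational elliptic surfaces.

By an elliptic surface we always mean one whose generic fiber is smooth.

**Lemma 3.1.** *Let $S$ be a del Pezzo surface of degree one or two with a rational point. Then $S$ is birational over $k$ to a surface $X$ as in Theorem 1.3. In degree one, all geometric fibers of $\pi$ are integral.*

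*Proof.* We use the standard description of the anticanonical system, for which see [8], III.3. If $d=1$, let $X$ be the blowup of the base point of $|-K_S|$, with exceptional curve $O$. The members of $|-K_S|$ are integral, since they have anticanonical degree one.

If $d=2$, let $P\in S(k)$ and let $\kappa\colon S\to\mathbb P^2$ be the anticanonical double cover. The lines through $\kappa(P)$ pull back to a pencil whose base scheme has length two and contains $P$. Blow up $P$, and then the remaining base point, which is rational and may be infinitely near to $P$. Let $X$ be the result and $O$ the last exceptional curve.

In both cases we obtain a relatively minimal fibration $\pi\colon X\to\mathbb P^1$ in curves of arithmetic genus one, with fiber class $F=-K_X$ and section $O$. It remains to see that the generic fiber is smooth, and for this we may assume that $k=\bar k$.

If it is not smooth, then $\pi$ is quasi-elliptic [2], and $\operatorname{Pic}^0$ of the generic fiber is killed by the characteristic. The ten-dimensional space $\operatorname{Pic}X\otimes\mathbb Q$ is then spanned by $O$, $F$ and the fiber components disjoint from $O$. So there are eight such components $R_1,\dots,R_8$. They have square $-2$ and lie in the negative definite lattice $\{O,F\}^\perp$. This is impossible if $d=1$.

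If $d=2$, let $E$ be the total transform of the first exceptional curve. The pullback of $-K_S$ is $F+E+O$. No $R_i$ is contracted in $S$, and hence $E\cdot R_i\geq1$. The class $r=E-F-O$ lies in $\{O,F\}^\perp$ and has square $-2$. For $R=\sum R_i$ we have $r\cdot R\geq8$ and $-R^2\leq16$. The Cauchy–Schwarz inequality gives $64\leq 2\cdot16$, a contradiction. ∎

For the rest of this section, $X$ is as in Theorem 1.3, with section $O$ and fiber class $F$. Thus $K_X=-F$, $O^2=-1$ and $O\cdot F=1$.

**Lemma 3.2.** (i) *For $b\geq2$, the system $|2O+bF|$ is good, of genus $2b-2$ and dimension $2b-1$.*

(ii) *For $b\geq4$, the system $|4O+bF|$ is good, of genus $4b-9$ and dimension $4b-6$.*

*Proof.* We may assume that $k=\bar k$. The genera are given by adjunction. The dimensions follow from the standard formula
$$\pi_*\mathcal O_X(cO)\cong\mathcal O\oplus\mathcal O(-2)\oplus\mathcal O(-3)\oplus\cdots\oplus\mathcal O(-c)\qquad(c\ge2).$$

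Let $X\to W$ be the map to the Weierstrass model, which contracts the fiber components disjoint from $O$. The system $|2O+2F|$ has no base points, and its morphism $f_0$ factors as
$$X\to W\to\mathbb F_2\to Q\subset\mathbb P^3 .$$
Here $Q$ is a quadric cone, and the last map contracts the image of $O$. The map $W\to\mathbb F_2$ is finite and flat of degree two. It is separable, since the generic fiber of $\pi$ is smooth of genus one. Its fibers have length two, so its differential is nonzero at every smooth point of $W$. Thus $df_0$ is injective at a general point, and is nonzero outside $O$ and the curves contracted in $W$.

Now let $L=cO+bF$ with $c\in\{2,4\}$ and $b\geq c$. Then
$$L=\tfrac c2\,(2O+2F)+(b-c)F$$
is a sum of systems without base points, and $L^2>0$. Let $f$ be the morphism defined by $|L|$. A tangent vector killed by $df$ is killed by $df_0$, and also by $d\pi$ if $b>c$. The curves contracted in $W$ are contracted by $f$. If $b=c$, then $f$ also contracts $O$. If $b>c$, then $df\ne0$ along $O$, because $d\pi\neq0$ there. So Lemma 2.2 applies. ∎

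**Proposition 3.3.** *The following relations hold on $X$.*

(i) $2j+1\Rightarrow 2j$ *for $j\geq1$.*

(ii) $4j\Rightarrow4j+1$ *for $j\geq1$.*

(iii) $4j+1\Rightarrow4j-1$ *for $j\geq2$.*

(iv) $4j+2\Rightarrow4j$ *for $j\geq2$.*

*Proof.* We apply Proposition 2.1 to the systems of Lemma 3.2.

For (i), take $|2O+(j+1)F|$, which has $g=2j$ and $N=2j+1$. The restriction of $F$ has degree two, and we take $\delta=2$ and $a=2$.

For (ii), take $|2O+(2j+1)F|$, which has $g=4j$ and $N=4j+1$. The restrictions of $F$ and $O$ have degrees $2$ and $2j-1$, so we may take $\delta=1$.

For (iii) and (iv), take $|4O+(j+2)F|$, which has $g=4j-1$ and $N=4j+2$. The restriction of $F$ has degree $\delta=4$. We take $a=-1$ for (iii) and $a=2$ for (iv). ∎

*Proof of Theorem 1.3.* For every $j\geq2$, Proposition 3.3 gives
$$4j+2\ \Rightarrow\ 4j\ \Rightarrow\ 4j+1\ \Rightarrow\ 4j-1\ \Rightarrow\ 4j-2 .$$
The last term of this chain is the first term of the chain for $j-1$. Hence $4J\Rightarrow n$ whenever $6\leq n\leq4J$. By Lemma 2.3, $X^{(4J)}$ is unirational for arbitrarily large $J$. ∎

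**Remark.** The next step, $6\Rightarrow4$, would require the system $|4O+3F|$, which has $O$ as a fixed component. On a del Pezzo surface of degree two, $|-2K_S|$ has the required genus and dimension, and we use it in Section 5.

## 4. Chains of rational curves.

We begin with a general criterion. Its proof is a variant of the usual construction of the quotient by a family of curves ([8], IV.4).

**Lemma 4.1.** *Let $p\colon Y\to B$ be a smooth proper morphism of varieties over $k$ whose geometric fibers are projective lines. Let $\varphi\colon Y\dashrightarrow Y$ be a dominant rational map over $k$. Suppose that there is no nonconstant $h\in\bar k(Y)$ such that both $h$ and $h\circ\varphi$ are constant on the general fiber of $p$. If $Y(k)$ is Zariski dense, then $Y$ is unirational.*

*Proof.* We define dominant rational maps $\Psi_r\colon Y\times\mathbb A^r\dashrightarrow Y$ over $k$, starting with $\Psi_0=\operatorname{Id}$. Given $\Psi_r$, pull back $p$ along $p\circ\Psi_r$. The generic fiber of the pullback is a smooth curve of genus zero with a rational point, given by $\Psi_r$. So the pullback is birational to $Y\times\mathbb A^{r+1}$ over $Y\times\mathbb A^r$. Let $\Psi_r'\colon Y\times\mathbb A^{r+1}\dashrightarrow Y$ be its projection to the source of $p$, and set $\Psi_{r+1}=\varphi\circ\Psi_r'$.

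Let $R_r$ and $R_r'$ be the closures in $Y\times Y$ of the images of $(\operatorname{pr}_1,\Psi_r)$ and $(\operatorname{pr}_1,\Psi'_r)$. It suffices to show that $R_r=Y\times Y$ for some $r$. Indeed, $\Psi_r(y,\cdot)$ is then a dominant rational map for all $y$ in a nonempty open subset of $Y$, and we can choose $y$ rational. To prove the equality we may assume that $k=\bar k$.

The varieties $R_r\subseteq R_r'$ dominate both factors, and
$$R_r'=(\operatorname{Id}\times p)^{-1}(\operatorname{Id}\times p)(R_r).$$
Moreover $R_{r+1}$ is the closure of the image of $R_r'$ under $\operatorname{Id}\times\varphi$. Since $\varphi$ is generically finite, $\dim R_{r+1}=\dim R'_r\geq\dim R_r$. Choose $r$ so that $\dim R_s$ is constant for $s\geq r$. Then $R_s=R_s'$ for all $s\geq r$. Suppose that $R_r\neq Y\times Y$.

Let $\Omega$ be an algebraic closure of $k(Y)$, let $z\in Y(\Omega)$ be the tautological point, and put $z_j=\varphi^j(z)$. Extend $\varphi^*$ to an automorphism $\sigma$ of $\Omega$. Let $\Pi$ be the algebraic closure of $k(B)$ in $\Omega$. Then $\sigma^j\Pi$ is the algebraic closure of the field generated by the coordinates of $p(z_j)$.

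Let $T_j\subset Y_\Omega$ be the reduced fiber over $z_j$ of the second projection $R_{r+j}\to Y$. The $T_j$ all have the same pure dimension, which is less than $\dim Y$, and $T_0\subseteq T_j$. So an irreducible component $T$ of $T_0$ is a component of every $T_j$. Since $R_{r+j}=R'_{r+j}$, the set $T_j$ is the fiber of a subvariety of $Y\times B$ over $p(z_j)$. Its components are therefore defined over $\sigma^j\Pi$. It follows that the smallest field of definition of $T$ over $k$ is contained in
$$\Phi=\bigcap_{j\geq0}\sigma^j\Pi .$$
The generic point of $T$ lies over the generic point of $R_r$, and hence over that of the first factor $Y$. As $T\ne Y_\Omega$, it cannot be defined over $k$. Thus $\Phi\neq k$.

The fields $\Phi\subseteq\sigma\Phi$ are algebraically closed and have the same finite transcendence degree over $k$. Hence $\sigma\Phi=\Phi$. Also, $\Phi$ is stable under $\operatorname{Aut}(\Omega/k(Y))$, since each $\sigma^j\Pi$ is. So the minimal polynomial over $k(Y)$ of a nonconstant element of $\Phi$ has a nonconstant coefficient $h\in\Phi\cap k(Y)$. Both $h$ and $h\circ\varphi=\sigma(h)$ lie in $\Phi\subseteq\Pi$. They are algebraic over $k(B)$, and hence constant on the general fiber of $p$. This contradicts the hypothesis. ∎

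Now let $S$ be a del Pezzo surface of degree one, and let $X$ be the elliptic surface of Lemma 3.1. Fix an odd integer $n=2b-1\geq3$, and put $L=2O+bF$ and $H=\operatorname{Hilb}^nX$. By Lemma 3.2, $|L|$ is good, of dimension $n$ and genus $g=n-1$. Note that $L^2=2g$.

With the notation of the proof of Proposition 2.1, let $B\subset\operatorname{Pic}^n_{\mathcal C/U}$ be the open set of pairs $(C,M)$ such that
$$H^1(C,M)=0\qquad\text{and}\qquad H^0(C,L|_C\otimes M^{-1})=0.$$
It is nonempty, since these two line bundles have degrees $g+1$ and $g-1$. Let $Y\subset I_n$ be the preimage of $B$.

By the first condition, $p\colon Y\to B$ is smooth and proper, and its geometric fibers are the pencils $\Gamma=|M|$. By the second, $C$ is the only member of $|L|$ containing a given $Z\in|M|$, so that $Z\in H_n$. Here $N=n$, and therefore $P_n=H_n$. Hence $Y$ is an open subset of $H$.

Fix an integer $l\geq2$ invertible in $k$. Since the fibers of $\pi$ are integral, the smooth locus $X^\circ$ of $\pi$ has finite complement in $X$. It is a group scheme over $\mathbb P^1$ with zero section $O$, and multiplication $[l]\colon X^\circ\to X^\circ$ is étale. Let $\varphi\colon H\dashrightarrow H$ be the induced dominant rational map.

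**Lemma 4.2.** *Let $h\in\bar k(H)$. If $h$ and $h\circ\varphi$ are both constant on the general fiber $\Gamma$ of $p$, then $h$ is constant.*

*Proof.* We may assume that $k=\bar k$. For a divisor class $A$ on $X$, let $A_H$ be the induced class on $H$. If $A$ is a curve, this is the class of the divisor of subschemes meeting $A$. Let $\Delta$ be the irreducible divisor of nonreduced subschemes. Since $X$ is rational, every divisor class on $H$ has the form $A_H+\mu\Delta$ with $A\in\operatorname{Pic}X\otimes\mathbb Q$ and $\mu\in\mathbb Q$ [6].

Let $\Gamma$ be a pencil on the curve $C\in|L|$. A general point of $C$ lies on exactly one member of $\Gamma$, and so
$$A_H\cdot\Gamma=A\cdot C=2A\cdot O+b\,A\cdot F .$$
A general $\Gamma$ misses any given subset of codimension two in $H$, since such a subset cannot dominate $B$. Thus the degree of a rational function on a general $\Gamma$ is the intersection number of $\Gamma$ with its polar divisor.

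Let $H'\subset H$ be the open set of subschemes $Z\subset X^\circ$ which are embedded by $[l]$. It contains the generic point of $\Delta$. A reduced $Z$ fails to lie in $H'$ only if it meets the finite set $X- X^\circ$, or contains two points with the same image under $[l]$. Both conditions have codimension two. So $H-H'$ has codimension at least two. On $H'$ the map $\varphi$ is an étale morphism, and
$$\varphi^*\Delta=\Delta,\qquad\varphi^*A_H=([l]^*A)_H .$$

Let $D\equiv A_H+\mu\Delta$ be the polar divisor of $h$. The polar divisor of $h\circ\varphi$ then has class $([l]^*A)_H+\mu\Delta$. The map $[l]$ is the identity on $O$ and has degree $l^2$ on a smooth fiber. Hence
$$[l]^*A\cdot O=A\cdot O,\qquad [l]^*A\cdot F=l^2A\cdot F.$$
The degrees of $h\circ\varphi$ and $h$ on $\Gamma$ therefore differ by $b(l^2-1)\,A\cdot F$. Both degrees are zero, so $A\cdot F=0$.

Consider the morphism $\rho\colon H\to(\mathbb P^1)^{(n)}=\mathbb P^n$ induced by $\pi$. Its general fiber is a product of $n$ distinct smooth fibers of $\pi$, and is disjoint from $\Delta$. Since $A\cdot F=0$, the effective divisor $D$ is numerically trivial on this product, and hence does not meet it. Thus $h=h'\circ\rho$ for a rational function $h'$ on $\mathbb P^n$.

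No prime divisor of $H$ is mapped by $\rho$ into a set of codimension two. Indeed, $X^{(n)}\to\mathbb P^n$ is equidimensional, and $\Delta$ maps onto the discriminant hypersurface. So $D=\rho^*D'$, where $D'$ is the polar divisor of $h'$. Since $\rho^*\mathcal O(1)=F_H$, we find that
$$0=D\cdot\Gamma=2\deg D' .$$
Hence $h'$ is constant, and so is $h$. ∎

*Proof of Theorem 1.4.* For odd $n$, the variety $Y$ is birational to $S^{(n)}$, and we apply Lemmas 4.1 and 4.2. For $n\geq6$, we apply Lemma 3.1 and Theorem 1.3.

There remains $n=4$. If $S^{(4)}(k)$ is dense, then $k$ is infinite, and the relation $4\Rightarrow5$ of Proposition 3.3 shows that $S^{(5)}(k)$ is dense. Hence $S^{(5)}$ is unirational. Since $5\Rightarrow4$, so is $S^{(4)}$. ∎

## 5. Surfaces of degree two and the main theorem.

**Lemma 5.1.** *Let $S$ be a del Pezzo surface of degree two, and let $P\in S(k)$. Then $6\Rightarrow4$, $4\Rightarrow5$ and $4\Rightarrow3$ on $S$.*

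*Proof.* The surface $S$ is a quartic in $\mathbb P(1,1,1,2)$, and $-2K_S$ is very ample ([8], III.3). Thus $|-2K_S|$ is good, of genus $3$ and dimension $6$. The restriction of $-K_S$ to a member has degree $4$. Proposition 2.1, with $\delta=4$ and $a=2$, gives $6\Rightarrow4$.

Let $\Lambda\subset|-2K_S|$ be the five-dimensional subsystem of curves through $P$. We claim that $\Lambda$ is good, whatever the position of $P$. Work over $\bar k$, and let $\kappa\colon S\to\mathbb P^2$ be the anticanonical map. For each $x\in S$, the members of $|-2K_S|$ singular at $x$ form a linear space $\Sigma_x$ of dimension three.

Suppose that $\kappa(x)\neq\kappa(P)$, and choose a line through $\kappa(x)$ which misses $\kappa(P)$. Twice its pullback lies in $\Sigma_x$ but not in $\Lambda$. So $\dim(\Sigma_x\cap\Lambda)=2$ for all but at most two points $x$. The singular members of $\Lambda$ therefore form a set of dimension at most four. A general member is thus smooth, and it is connected because it is ample.

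The generic member of $\Lambda$ has the rational point $P$. Proposition 2.1, with $g=3$, $N=5$ and $\delta=1$, gives $4\Rightarrow5$ and $4\Rightarrow3$. ∎

*Proof of the main theorem.* By Lemma 3.1 and Theorem 1.3, $S^{(n)}$ is unirational for all $n\geq6$, in both degrees. This proves (ii).

If $d=2$, Lemma 5.1 now gives the cases $n=3,4,5$. The relation $3\Rightarrow2$ of Proposition 3.3 gives the case $n=2$. This proves (i).

Suppose that $d=1$ and that $S(k)$ is dense. Then $S^{(3)}(k)$ is dense, so $S^{(3)}$ is unirational by Theorem 1.4. Since $3\Rightarrow2$, so is $S^{(2)}$. Every $n\geq2$ has the form $2i+3j$ with $i,j\geq0$, and $(S^{(2)})^i\times(S^{(3)})^j$ maps onto $S^{(n)}$. This proves (iii). ∎

*Proof of the corollary.* A large field is infinite, so a unirational variety over it has a rational point. Conversely, suppose that $\operatorname{Hilb}^nS$ has a rational point. If $d=1$, then $S(k)$ is dense, and we apply (iii).

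Let $d\geq2$. Since $\operatorname{Hilb}^nS$ is smooth, its rational points are dense. So one of them is an étale subscheme $\coprod\operatorname{Spec}k_i$ of $S$. Finite extensions of large fields are large [12], and hence each $S(k_i)$ is dense. By Theorem 1.1, each $S_{k_i}$ is unirational over $k_i$. Lemma 2.3 (i) now shows that $S^{(n)}$, and therefore $\operatorname{Hilb}^nS$, is unirational. ∎
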